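\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\F}{{\cal F}}
\renewcommand{\P}{{\cal P}}
\newcommand{\X}{{\cal X}}

\title{The exact decomposition number of a random\\ $3$-uniform hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f(H)$ be the least number of complete $r$-partite $r$-uniform hypergraphs into which the edges of an $r$-uniform hypergraph $H$ can be partitioned. Peng found the leading term of $f(H)$ for a random hypergraph $H\in H^{(r)}(n,p)$ and asked for the second term. For $r=3$ and every fixed $p\in(0,1)$ we determine $f(H)$ exactly. With high probability it equals $\lfloor (n-1)^2/4\rfloor-\sigma(p)$ for an explicit step function $\sigma$, with $\sigma(1/2)=1$. It follows that the $3$-uniform analogue of a conjecture of Erd\H{o}s on bipartition numbers holds if and only if $p\le 1/2$. When $p\to0$ and $np\gg(\log n)^8$, the correction is $(\log 2+o(1))/p$. For every $r\ge3$ and fixed $p$, we show that $f(H)$ is within $n^{r-3/2+o(1)}$ of the corresponding Tur\'an number.
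\end{abstract}

\section{Introduction}
For a graph $G$, let $f(G)$ be the least number of complete bipartite graphs whose edge sets partition $E(G)$. Graham and Pollak \cite{gp} proved that $f(K_n)=n-1$. Stars centred at the vertices of a vertex cover give $f(G)\le n-\alpha(G)$, and Erd\H{o}s (see \cite{krw}) conjectured that nothing better is possible for almost all graphs.

Chung and Peng \cite{cp} showed that $f(G)\ge n-(\log n)^{3+o(1)}$ with high probability for $G\in G(n,p)$ with $p\le1/2$ fixed. The conjecture was refuted by Alon \cite{alon2}, and Alon, Bohman, and Huang \cite{abh} showed that it fails by at least a constant multiple of $\log n$. Bohman and Hofstad \cite{bh} proved that the equality $f(G)=n-\alpha(G)$ does hold with high probability for fixed $p<p_0\approx0.312$, and that it fails for $p_0<p<1/2$.

For an $r$-uniform hypergraph $H$, the number $f(H)$ is defined in the same way, using complete $r$-partite $r$-uniform hypergraphs. Alon \cite{alon1} proved that $f(K_n^{(3)})=n-2$ and that $f(K_n^{(r)})$ has order $n^{\lfloor r/2\rfloor}$. See \cite{lmt} and \cite{babu} for work on the constant.

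Random hypergraphs behave very differently. Let $\tau(H)$ be the least size of a family of $(r-1)$-sets such that every edge of $H$ contains a member of the family. For graphs, $\tau(G)=n-\alpha(G)$. Assigning each edge to one member that it contains, we see that every $H$ on $n$ vertices satisfies
\[
f(H)\le\tau(H)\le T_r(n):=\binom n{r-1}-\ex\bigl(n,K_r^{(r-1)}\bigr).
\]
Here $K_r^{(r-1)}$ is the complete $(r-1)$-uniform hypergraph on $r$ vertices, and $\ex$ denotes the Tur\'an number. Mantel's theorem gives $T_3(n)=\lfloor(n-1)^2/4\rfloor$. For $r\ge4$ even the Tur\'an density $\pi=\pi(K_r^{(r-1)})$ is unknown; see \cite{pik} and \cite{gkpw} for bounds.

Peng \cite{peng} proved that if $(\log n)^{2.001}/n\le p\le1/2$ and $H\in H^{(r)}(n,p)$, then $f(H)=(1-\pi+o(1))\binom n{r-1}$ with high probability. He asked for the order of the second term \cite[Problem 1]{peng}. For $r=3$ we find the exact value of $f(H)$. Put $q=1-p$, let
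\[
\rho(s)=\begin{cases}q^s&\text{if }p\le1/2,\\ p^{s+1}+q^{s+1}&\text{if }p\ge1/2,\end{cases}
\]
and let $\sigma(p)$ be the largest integer $s\ge0$ with $\rho(s)\ge1/2$.

\begin{theorem}\label{main}
If $p\in(0,1)$ is fixed and $H\in H^{(3)}(n,p)$, then with high probability
\[
f(H)=\left\lfloor\frac{(n-1)^2}4\right\rfloor-\sigma(p)\quad\text{and}\quad
\tau(H)=\left\lfloor\frac{(n-1)^2}4\right\rfloor-\bigl\lfloor\log_{1/q}2\bigr\rfloor .
\]
In particular, with high probability $f(H)=\tau(H)$ if $p\le1/2$, and $f(H)<\tau(H)$ if $p>1/2$.
\end{theorem}

Thus almost every $3$-uniform hypergraph has $f(H)=\tau(H)=\lfloor(n-1)^2/4\rfloor-1$. Erd\H{o}s's conjecture, which is false for graphs, is true in uniformity three, and $p=1/2$ is exactly the critical probability. The second term in Peng's formula is $-n/4+O(1)$.

Our next result covers sparse hypergraphs.

\begin{theorem}\label{sparse}
If $p\to0$, $np/(\log n)^8\to\infty$, and $H\in H^{(3)}(n,p)$, then with high probability both $f(H)$ and $\tau(H)$ are
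\[
\left\lfloor\frac{(n-1)^2}4\right\rfloor-\frac{\log2+o(1)}p .
\]
\end{theorem}

For $r\ge4$ we do not determine the order of the second term, but we obtain a power saving.

\begin{theorem}\label{general}
For all $r\ge3$ and $\epsilon>0$ there is a constant $C$ such that, if $0<p\le1-\epsilon$ and $H\in H^{(r)}(n,p)$, then with high probability
\[
T_r(n)-\frac{Cn^{r-1}(\log n)^4}{\sqrt{np}}\le f(H)\le T_r(n).
\]
In particular, $f(H)=(1-\pi)\binom n{r-1}-O\bigl(n^{r-3/2}(\log n)^4\bigr)$ for fixed $p$.
\end{theorem}

We use the following notation. In $H^{(r)}(n,p)$, the $r$-subsets of $[n]$ are edges independently with probability $p$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. Logarithms are natural. Throughout, $k=r-1$ and $p\le1-\epsilon$. The letters $c$ and $C$ denote positive constants that depend only on $r$ and $\epsilon$ and may change between occurrences.

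A \emph{piece} is a complete $r$-partite subhypergraph of $H$, with parts ordered so that $|A_1|\le\dots\le|A_r|$. Adapting the terminology of \cite{peng}, we call the family $P=A_1\times\dots\times A_k$ of $k$-sets its \emph{prefix}. The piece is \emph{trivial} if $|P|=1$. For a vertex $w$ lying in no member of $P$, the family $\{e\cup\{w\}:e\in P\}$ is a \emph{block} of $P$. Every piece is a disjoint union of blocks of its prefix. A \emph{clique} of a $k$-uniform hypergraph is an $r$-set all of whose $k$-subsets are edges.

Here is the plan of the proof. The $k$-sets that are not prefixes of trivial pieces form a hypergraph $G$, and the edges of $H$ that are cliques of $G$ must lie in nontrivial pieces. We delete from $G$ the few $k$-sets that lie in many prefixes, and show that the number of remaining cliques is controlled by the logarithm of the number of possible configurations. This gives Theorem~\ref{general}. For $r=3$ the estimate improves itself, because a dense graph with few triangles is almost bipartite and hence has a short description. What remains is a small configuration, which we analyse with an inequality of Littlewood--Offord type. The idea of finding edges that no prescribed prefix can cover is due to Chung and Peng \cite{cp} and was developed in \cite{peng}.

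Section 2 contains the lemmas. The reduction to a small configuration is carried out in Section 3, and the three theorems are proved in Section 4. Section 5 has some closing remarks.

\section{Lemmas}
Set $\ell=\lceil(2r+1)\epsilon^{-1}\log n\rceil$. The first lemma is essentially \cite[Lemma 1]{peng}.

\begin{lemma}\label{l:prefix}
With high probability, every piece of $H\in H^{(r)}(n,p)$ has a prefix with at most $\ell$ members.
\end{lemma}

\noindent{\bf Proof:} Fix part sizes $a_1\le\dots\le a_r$ with $a_1\cdots a_k>\ell$. The expected number of pieces with these sizes is at most $n^{ra_r}e^{-\epsilon\ell a_r}\le n^{-(r+1)}$. There are at most $n^r$ choices of sizes. \hfill$\square$

\medskip
A \emph{list} $\P$ of length $t$ is a sequence of $t$ possible prefixes, each having between $2$ and $\ell$ members. Repetitions are allowed, and entries and their blocks are counted with multiplicity. The number of lists of length at most $x$ is at most
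\begin{equation}\label{e:lists}
(n^k+1)^{\ell x}\le e^{r\ell^2x}.
\end{equation}
For a $k$-set $e$, let $d(e)$ be the number of entries of $\P$ containing $e$, and let
\[
\omega(e)=\sum_{P\in\P:\,e\in P}p^{|P|-1}.
\]
Each entry $P$ contributes $|P|$ to $\sum_e d(e)$, and contributes
\begin{equation}\label{e:weight}
|P|\,p^{|P|-1}\le\sum_{a\ge1}ap^{a-1}=q^{-2}\le\epsilon^{-2}
\end{equation}
to $\sum_e\omega(e)$. We call $e$ \emph{light} if $d(e)\le4\ell$ and $\omega(e)\le4\epsilon^{-2}$. At most $t/2$ of the $k$-sets are not light.

Let $G'$ be a $k$-uniform hypergraph whose edges are all light. We write $\X(\P,G')$ for the following event: there are pairwise disjoint blocks of entries of $\P$, all contained in $E(H)$, whose union includes every edge of $H$ that is a clique of $G'$.

These events arise as follows. Suppose the conclusion of Lemma~\ref{l:prefix} holds, and consider a partition of $E(H)$ into $T_r(n)-s$ pieces, $t$ of which are nontrivial. Let $\P$ list the prefixes of the nontrivial pieces. Let $G$ consist of the $k$-sets that do not form the prefix of a trivial piece, and let $G'$ consist of the light edges of $G$. Then
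\begin{equation}\label{e:excess}
|E(G)|\ge\ex(n,K_r^{(k)})+s+t,\qquad |E(G')|\ge\ex(n,K_r^{(k)})+s+t/2 .
\end{equation}
No clique of $G$ lies in a trivial piece, so $\X(\P,G')$ occurs.

\begin{lemma}\label{l:key}
Fix a list $\P$ and a hypergraph $G'$ with light edges. If $G'$ has $N$ cliques, then
\[
\Pr\bigl(\X(\P,G')\bigr)\le2\exp\bigl(-cpN/\ell^6\bigr).
\]
\end{lemma}

\noindent{\bf Proof:} Let $\F$ be the set of cliques of $G'$, and discard all blocks that do not meet $\F$. Each $F\in\F$ lies in at most $\Delta=4r\ell$ blocks, and the sum of $p^{|B|-1}$ over these blocks $B$ is at most $4r\epsilon^{-2}$. In particular, the total size of the blocks is at most $\Delta\ell N$. Put
\[
\gamma=\exp(-4r\epsilon^{-3}),\qquad D=12\Delta\ell^2/\gamma .
\]
Call an $r$-set \emph{popular} if it lies in more than $D$ blocks, and call a block \emph{good} if it contains no popular $r$-set. There are at most $\gamma N/(12\ell)$ popular $r$-sets. Let $Y$ be the number of them that are edges of $H$, and let $y=p\gamma N/(2\ell)$. Since $\E(Y)\le y/6$,
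\begin{equation}\label{e:Y}
\Pr(Y\ge y)\le e^{-y}\,\E(e^Y)\le\exp\bigl((e-1)\E(Y)-y\bigr)\le e^{-y/2}.
\end{equation}

Say that $F\in\F$ is \emph{stranded} if $F\in E(H)$ and no good block containing $F$ is contained in $E(H)$. Let $X$ count the stranded cliques. We have $1-x\ge e^{-x/\epsilon}$ for $0\le x\le p$. Hence Harris's inequality \cite{harris}, applied after conditioning on $F\in E(H)$, gives
\[
\Pr(F\text{ is stranded})\ge p\prod_{B\ni F}\bigl(1-p^{|B|-1}\bigr)\ge p\gamma .
\]

This event depends only on the set $S(F)$ consisting of $F$ and the members of the good blocks containing $F$. We have $|S(F)|\le\Delta\ell$, and each $r$-set belongs to at most $D\ell$ of the sets $S(F)$. So $\F$ can be split into $\chi=\lceil D\Delta\ell^2\rceil\le C\ell^6$ classes, within each of which the sets $S(F)$ are disjoint. Write $X=X_1+\dots+X_\chi$ accordingly. Each $X_j$ is a sum of independent indicators. As in \cite{janson}, H\"older's inequality yields
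\[
\E(e^{-X/\chi})\le\prod_j\E(e^{-X_j})^{1/\chi}\le\exp\bigl(-(1-1/e)p\gamma N/\chi\bigr).
\]
By Markov's inequality,
\begin{equation}\label{e:X}
\Pr(X\le p\gamma N/2)\le\exp\bigl(-p\gamma N/(8\chi)\bigr).
\end{equation}

Suppose that $\X(\P,G')$ occurs. A block used to cover a stranded clique is not good, so it contains a popular edge of $H$. The blocks used are disjoint, so at most $Y$ of them are of this kind. Thus $X\le\ell Y$, and one of the events in \eqref{e:Y} and \eqref{e:X} occurs. \hfill$\square$

\medskip
We next need two deterministic facts about hypergraphs with few cliques. The first is a quantitative form of the supersaturation argument of Erd\H{o}s and Simonovits \cite{es}. We use the standard bounds
\begin{equation}\label{e:turan}
\pi\binom mk\le\ex(m,K_r^{(k)})\le\pi\,\frac{m^k}{k!}.
\end{equation}
The left inequality holds because $\ex(m,K_r^{(k)})/\binom mk$ is nonincreasing in $m$ \cite{kns}. The right one holds because a blow-up of a clique-free hypergraph is clique-free.

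\begin{lemma}\label{l:super}
Suppose a $k$-uniform hypergraph on $n$ vertices has at least $\ex(n,K_r^{(k)})+\eta\binom nk$ edges and has $N$ cliques. Then for every integer $m$ with $k^2\le m\le n$,
\[
\eta\le\frac{k^2}m+\frac{mN}{\binom nr}.
\]
\end{lemma}

\noindent{\bf Proof:} Choose $m$ vertices at random and delete one edge from each clique that they span. Taking expectations and using \eqref{e:turan}, we get
\[
(\pi+\eta)\binom mk-N\frac{\binom mr}{\binom nr}\le\pi\frac{m^k}{k!}\le\Bigl(\pi+\frac{k^2}m\Bigr)\binom mk .
\]
Now divide by $\binom mk$ and use $\binom mr\le m\binom mk$. \hfill$\square$

\medskip
The second fact is known in various forms; see \cite{efps} and \cite{bbc}.

\begin{lemma}\label{l:cut}
Suppose a graph on $n$ vertices has $m\ge n^2/4$ edges and $N$ triangles, and put $u=6N/n$. Then $m-n^2/4\le u/2$. Moreover, some bipartition of the vertex set has at least $n^2/4-u$ edges between its parts and at most $u$ edges inside them.
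\end{lemma}

\noindent{\bf Proof:} Let $v$ be a vertex lying in $N_v$ triangles. The number of edges leaving the neighbourhood of $v$ is $\sum_{x\sim v}\deg(x)-2N_v$. Averaging over $v$, we find a cut whose size $b$ satisfies
\[
b\ge\frac1n\sum_x\deg(x)^2-u\ge\frac{4m^2}{n^2}-u\ge2m-\frac{n^2}4-u .
\]
All three assertions follow from this inequality and $b\le n^2/4\le m$. \hfill$\square$

\medskip
The first part of our last lemma is Odlyzko's observation \cite{odl}. The second part sharpens it for linear subspaces, and is the source of the function $\rho$.

\begin{lemma}\label{l:space}
Let $\xi\in\{0,1\}^m$ have independent coordinates, each equal to $1$ with probability $p$. Let $U\subseteq\mathbb R^m$ be a linear subspace of codimension at least $s$.
\begin{enumerate}
\item[(i)] $\Pr(\xi\in z+U)\le\max(p,q)^s$ for every $z\in\mathbb R^m$.
\item[(ii)] $\Pr(\xi\in U)\le\rho(s)$.
\end{enumerate}
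\end{lemma}

\noindent{\bf Proof:} Both bounds decrease with $s$, so we may assume that the codimension equals $s$. On $z+U$, some $s$ coordinates are determined by the others, which proves (i).

For (ii), we first note that
\begin{equation}\label{e:rho}
\rho(s)=\max\{q^s,\,p^{s+1}+q^{s+1}\}\quad\text{and}\quad\rho(a)\rho(b)\le\rho(a+b).
\end{equation}
The second relation is an equality if $p\le1/2$. If $p\ge1/2$, the difference between its two sides is $pq(p^a-q^a)(p^b-q^b)\ge0$.

We use induction on $m$. If $U=\{0\}$, the probability is $q^s\le\rho(s)$. Otherwise choose a nonzero $v\in U$ with minimal support $J$, and put $j=|J|$. Every vector of $U$ supported in $J$ is a multiple of $v$. So the projection $U'$ of $U$ to the coordinates outside $J$ has codimension $s-j+1$.

Condition on the coordinates of $\xi$ outside $J$. For $\xi$ to lie in $U$, these must form a vector of $U'$, and the restriction of $\xi$ to $J$ must lie on a prescribed line with direction $v$. Distinct points of this line differ in every coordinate of $J$. Hence its intersection with $\{0,1\}^J$ is contained in a pair of complementary vectors. For some $i$, this pair has probability
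\[
p^iq^{j-i}+p^{j-i}q^i\le p^j+q^j\le\rho(j-1).
\]
By induction and \eqref{e:rho}, $\Pr(\xi\in U)\le\rho(j-1)\rho(s-j+1)\le\rho(s)$. \hfill$\square$

\section{An auxiliary theorem}
In this section $r=3$. Let $\P$ be a list and $M$ a set of pairs. We say that a set $\xi$ of pairs \emph{fits} $M$ if there are pairwise disjoint entries of $\P$, all contained in $\xi$, whose union contains $\xi\cap M$.

Now let $\xi$ contain each pair independently with probability $p$. Given $\P$ and two sets of pairs $M_1,M_2$, define
\[
\alpha_i=\Pr(\xi\text{ fits }M_i),\qquad\nu=\Pr(\xi\text{ fits neither }M_1\text{ nor }M_2).
\]

\begin{theorem}\label{aux}
Suppose that $p\le1-\epsilon$ and $np/(\log n)^8\to\infty$. There is a function $\delta=\delta(n)\to0$ such that $H\in H^{(3)}(n,p)$ has the following property with high probability. Take any partition of $E(H)$ into $T_3(n)-s$ pieces with $s\ge1$, and let $\P$ list the prefixes of its $t$ nontrivial pieces. Then there are sets of pairs $M_1$ and $M_2$, having no vertex in common, such that
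\begin{equation}\label{e:aux}
|M_1|+|M_2|\ge s+t,\qquad\alpha_1,\alpha_2\ge\tfrac12-\delta,\qquad\nu\le\delta .
\end{equation}
\end{theorem}

\noindent{\bf Proof:} Assume the conclusion of Lemma~\ref{l:prefix}, and define the graphs $G$ and $G'$ as in Section 2. Let $N$ be the number of triangles of $G'$, and put $u=6N/n$. By \eqref{e:excess},
\[
|E(G')|\ge\lfloor n^2/4\rfloor+1+t/2\ge n^2/4+t/2 .
\]
Lemma~\ref{l:cut} now gives $t\le u$. It also gives a bipartition $[n]=V_1\cup V_2$ such that $G'$ has at most $u$ edges inside the parts, at most $u$ pairs between the parts are missing from $G'$, and $|V_1||V_2|\ge n^2/4-u$.

We claim that $u\le C\ell^6/p$ with high probability, for all partitions simultaneously. For a given $N$, the description above and \eqref{e:lists} leave at most
\[
2^n\,n^{4u}\,e^{3\ell^2u}\le\exp(n+7\ell^2u)
\]
possibilities for $(\P,G')$. By Lemma~\ref{l:key}, each of the events $\X(\P,G')$ has probability at most $2\exp(-cpnu/\ell^6)$. Suppose $u\ge C\ell^6/p$ with $C$ large. Since $np/\ell^8\to\infty$, we then have $cpnu/\ell^6\ge2n+7\ell^2u$ for large $n$. Summing over $N\le n^3$ gives a total probability of at most $2n^3e^{-n}$. This proves the claim.

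In particular $u=o(n)$, so $|V_1|$ and $|V_2|$ are both $(1/2+o(1))n$. Let $M_i$ be the set of edges of $G$ inside $V_i$, and let $R$ be the set of pairs between the parts that are not edges of $G$. As $G$ has at most $t/2$ edges outside $G'$,
\begin{equation}\label{e:small}
t,\ |M_1|,\ |M_2|,\ |R|\le C\ell^6/p .
\end{equation}
Also $|E(G)|\le\lfloor n^2/4\rfloor+|M_1|+|M_2|$. Together with \eqref{e:excess}, this gives the first inequality in \eqref{e:aux}.

Let $E_0$ be the union of $M_1$, $M_2$, and the entries of $\P$. Let $W_0$ be the set of vertices in the pairs of $E_0$, and let $W$ consist of $W_0$ and the vertices in the pairs of $R$. Then $|W|\le C\ell^7/p=o(n)$. For $w\notin W_0$, put
\[
\xi(w)=\{e\in E_0:e\cup\{w\}\in E(H)\}.
\]

We show that $\xi(w)$ fits $M_1$ for every $w\in V_2\setminus W$. The nontrivial pieces whose largest part contains $w$ have pairwise disjoint prefixes, all contained in $\xi(w)$. Let $e\in\xi(w)\cap M_1$. Since no pair of $R$ contains $w$, the triple $e\cup\{w\}$ is a triangle of $G$. It therefore lies in a nontrivial piece. As $w\notin W_0$, the vertex $w$ lies in the largest part of that piece, and $e$ lies in its prefix. So $\xi(w)$ fits $M_1$. Likewise $\xi(w)$ fits $M_2$ for every $w\in V_1\setminus W$.

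Thus, for each $i$, at least $(1/2-o(1))n$ of the sets $\xi(w)$ fit $M_i$. Only $o(n)$ of them fit neither $M_1$ nor $M_2$.

It remains to compare these counts with the probabilities. For a fixed triple $(\P,M_1,M_2)$, the sets $\xi(w)$ with $w\notin W_0$ are independent copies of $\xi\cap E_0$. Put $\lambda=(\ell^8/np)^{1/3}=o(1)$. By Hoeffding's inequality, each of the three counts differs from its mean by more than $\lambda n$ with probability at most $2e^{-2\lambda^2n}$. At most $\exp(C\ell^8/p)=\exp(C\lambda^3n)$ triples satisfy \eqref{e:small}, and $\lambda^2n\to\infty$. So with high probability no such deviation occurs for any of these triples. The remaining inequalities in \eqref{e:aux} follow. \hfill$\square$

\section{Proofs of the main results}
We first prove Theorems~\ref{main} and~\ref{sparse}.

\medskip
\noindent{\bf Proof of the upper bounds:} Let $M$ be a triangle-free set of pairs. Let $V_2$ be a set of $\lfloor n/2\rfloor$ vertices lying in no pair of $M$, and put $V_1=[n]\setminus V_2$. There are $T_3(n)$ pairs inside $V_1$ or inside $V_2$. Remove the pairs of $M$ from this family. The only triples that contain none of the remaining $T_3(n)-|M|$ pairs are those of the form $e\cup\{w\}$ with $e\in M$ and $w\in V_2$. We use this in two ways.

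First let $M$ be a matching with $s$ edges. Call a vertex $w$ outside $M$ \emph{suitable} if none of the triples $e\cup\{w\}$ with $e\in M$ is an edge of $H$. This has probability $q^s$. If $V_2$ consists of suitable vertices, then $f(H)\le\tau(H)\le T_3(n)-s$.

Next let $M$ be a star with centre $v$ and a set $L$ of $s+1$ leaves. Now call $w$ \emph{suitable} if all or none of the triples $e\cup\{w\}$ with $e\in M$ are edges of $H$. This has probability $p^{s+1}+q^{s+1}$. If $V_2$ consists of suitable vertices, then the leftover edges form a single piece $\{v\}\times L\times V'$ with $V'\subseteq V_2$, or there are none. Hence $f(H)\le T_3(n)-(s+1)+1=T_3(n)-s$.

Suppose $p$ and $s\ge1$ are fixed, and the relevant probability is at least $1/2$. By the central limit theorem, a given copy of $M$ has at least $\lfloor n/2\rfloor$ suitable vertices with probability at least $1/2-o(1)$. A triple cannot contain two disjoint pairs, so these events are independent for vertex-disjoint copies of $M$. With high probability, one of $\lfloor\log n\rfloor$ such copies succeeds. This proves both upper bounds in Theorem~\ref{main}.

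For Theorem~\ref{sparse}, fix $\eta\in(0,1)$ and take a matching with $s=\lfloor(1-\eta)(\log2)/p\rfloor=o(n)$ edges. Then $q^s\to2^{-(1-\eta)}>1/2$. So with high probability there are at least $\lfloor n/2\rfloor$ suitable vertices.

\medskip
\noindent{\bf Proof of the lower bounds in Theorem~\ref{main}:} Let $\theta=\max(p,q)$. Choose a constant $K\ge2$, depending on $p$, so large that
\begin{equation}\label{e:K}
(eK)^{1/K}\,\theta^{1-1/K}\le\theta^{1/2}\quad\text{and}\quad\theta^{K/2}<1/4 .
\end{equation}
Put $\Lambda=K/q^2$. Consider a partition into $T_3(n)-s$ pieces with $s\ge1$, and let $\P,t,M_1,M_2$ be as in Theorem~\ref{aux}. We will show that one of $M_1$ and $M_2$ is empty when $n$ is large.

Suppose first that there are $e_1\in M_1$ and $e_2\in M_2$ with $\omega(e_1),\omega(e_2)\le\Lambda$. The pairs $e_1$ and $e_2$ are disjoint, and a prefix is a complete bipartite graph. So a prefix containing both has at least four members. It follows that every entry $P$ containing $e_1$ or $e_2$ has at least $\max(1,|P|-2)$ members other than these two.

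If $e_1,e_2\in\xi$ and no such entry is contained in $\xi$, then $\xi$ fits neither $M_1$ nor $M_2$. By Harris's inequality,
\[
\nu\ge p^2\prod_{P}\bigl(1-p^{|P\setminus\{e_1,e_2\}|}\bigr)\ge p^2\exp\Bigl(-\frac{2\Lambda}{pq}\Bigr),
\]
where the product runs over these entries. This contradicts $\nu\le\delta$. By symmetry, we may therefore assume that $\omega(e)>\Lambda$ for every $e\in M_2$.

Identify subsets of $M_1$ with their indicator vectors in $\mathbb R^{M_1}$. If $\xi$ fits $M_1$, then $\xi\cap M_1$ is the sum of the vectors $P\cap M_1$ over some pairwise disjoint entries $P$ of $\P$.

Suppose that $m=|M_2|\ge1$, and let $t'$ be the number of entries that meet $M_2$. By \eqref{e:weight} we have $\Lambda m\le t'/q^2$, that is, $t'\ge Km$. Let $U$ be the span of the vectors $P\cap M_1$ over the other $t-t'$ entries. By \eqref{e:aux}, its codimension is at least
\[
|M_1|-t+t'\ge t'-m\ge(1-1/K)\,t'.
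\]
Among pairwise disjoint entries, at most $m$ meet $M_2$. Hence, if $\xi$ fits $M_1$, then $\xi\cap M_1$ lies in one of at most
\[
\sum_{i\le t'/K}\binom{t'}i\le(eK)^{t'/K}
\]
prescribed translates of $U$. Lemma~\ref{l:space}(i) and \eqref{e:K} give $\alpha_1\le\theta^{t'/2}<1/4$, contradicting \eqref{e:aux}.

So $M_2$ is empty and $|M_1|\ge s+t$. The vectors $P\cap M_1$ span a subspace of codimension at least $s$, and Lemma~\ref{l:space}(ii) gives
\[
\tfrac12-\delta\le\alpha_1\le\rho(s).
\]
The function $\rho$ is nonincreasing, and $\rho(\sigma(p)+1)$ is a constant less than $1/2$. Therefore $s\le\sigma(p)$ for large $n$, which is the lower bound on $f(H)$.

A family witnessing $\tau(H)$ gives a partition into at most $\tau(H)$ trivial pieces. For this partition $t=0$, so $\alpha_1=q^{|M_1|}\le q^s$. The same reasoning now gives $s\le\lfloor\log_{1/q}2\rfloor$.

Finally, $\sigma(p)=\lfloor\log_{1/q}2\rfloor$ when $p\le1/2$. When $p>1/2$ we have $\lfloor\log_{1/q}2\rfloor=0$, while $\sigma(p)\ge1$ because $p^2+q^2>1/2$. \hfill$\square$

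\medskip
\noindent{\bf Proof of the lower bound in Theorem~\ref{sparse}:} Apply Theorem~\ref{aux} to a partition into $T_3(n)-s$ pieces with $s\ge1$. Write $m_i=|M_i|$, and assume that $m_1\ge m_2$. Then $t\le2m_1$.

Fix a collection of pairwise disjoint entries of $\P$. The probability that $\xi$ contains all of them, and contains no other pair of $M_1$, is at most $q^{m_1}\prod(p/q)^{|P|}$, with the product taken over the collection. Summing over all collections and using $p\le1/2$, we obtain
\[
\tfrac12-\delta\le\alpha_1\le q^{m_1}\bigl(1+(p/q)^2\bigr)^t\le\exp\bigl(-pm_1(1-8p)\bigr).
\]
Thus $pm_1\le\log2+o(1)$.

In particular, the probability that $\xi$ contains some entry of $\P$ is at most $tp^2=o(1)$. If $\xi$ contains no entry, then it fits $M_i$ only when $\xi\cap M_i$ is empty. Hence
\[
\delta\ge\nu\ge(1-q^{m_1})(1-q^{m_2})-o(1)\ge(1-q^{m_2})^2-o(1).
\]
This forces $pm_2=o(1)$, and so $s\le m_1+m_2\le(\log2+o(1))/p$. Since $f(H)\le\tau(H)$, the theorem follows. \hfill$\square$

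\medskip
\noindent{\bf Proof of Theorem~\ref{general}:} Only the lower bound needs proof. Assume the conclusion of Lemma~\ref{l:prefix}. Take a partition into $f(H)=T_r(n)-s$ pieces, and define $\P$, $t$, and $G'$ as in Section 2. Since $t\le n^k$, the bound \eqref{e:lists} leaves at most $\exp(C\ell^2n^k)$ possibilities for $(\P,G')$. By Lemma~\ref{l:key} and the union bound, with high probability the number $N$ of cliques of $G'$ satisfies
\begin{equation}\label{e:N}
N\le C\ell^8n^k/p .
\end{equation}

Let $m=\lceil\sqrt{np}/\ell^4\rceil$. If $m<k^2$, the claimed lower bound is negative for a suitable $C$, and there is nothing to prove. Otherwise \eqref{e:excess} and Lemma~\ref{l:super} give
\[
\frac{s+t/2}{\binom nk}\le\frac{k^2}m+\frac{Cm\ell^8}{np}\le\frac{C\ell^4}{\sqrt{np}},
\]
as required. The last assertion of the theorem follows because $T_r(n)=(1-\pi)\binom nk-O(n^{r-2})$ by \eqref{e:turan}. \hfill$\square$

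\section{Concluding remarks}
We have answered Peng's question for $r=3$, exactly for fixed $p$ and asymptotically for $(\log n)^8/n\ll p\ll1$. For $r\ge4$ it remains open. The proof of Theorem~\ref{general} does show that an optimal partition has only $O\bigl(n^{r-1}(\log n)^4/\sqrt{np}\bigr)$ nontrivial pieces.

The exponent $r-3/2$ comes from Lemma~\ref{l:super}, which is quadratic: $s$ excess edges are only guaranteed to create about $s^2/n^{r-2}$ cliques. Suppose that, as for graphs, $s$ excess edges always create $\Omega(sn)$ cliques. Then \eqref{e:N} would give $f(H)=T_r(n)-O\bigl(n^{r-2}(\log n)^8\bigr)$ for fixed $p$. We do not know whether this supposition holds for any $r\ge4$. It may be possible to bypass it, since the proof of Theorem~\ref{aux} gains its strength mainly from the small number of nearly extremal configurations.

\medskip
\noindent{\bf Problem 1:} For fixed $r\ge4$ and $p\in(0,1)$, is $T_r(n)-f(H)=O(n^{r-2})$ with high probability?

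\medskip
The equality $f=\tau$ has critical probability $p_0\approx0.312$ for graphs \cite{bh}, and $1/2$ for $3$-uniform hypergraphs. This suggests a second question.

\medskip
\noindent{\bf Problem 2:} For $r\ge4$, is there a fixed $p>0$ such that $f(H)=\tau(H)$ with high probability?

\begin{thebibliography}{99}
\bibitem{alon1} N. Alon, Decomposition of the complete $r$-graph into complete $r$-partite $r$-graphs, {\it Graphs Combin.} {\bf 2} (1986), 95--100.
\bibitem{alon2} N. Alon, Bipartite decomposition of random graphs, {\it J. Combin. Theory Ser. B} {\bf 113} (2015), 220--235.
\bibitem{abh} N. Alon, T. Bohman, and H. Huang, More on the bipartite decomposition of random graphs, {\it J. Graph Theory} {\bf 84} (2017), 45--52.
\bibitem{babu} A. Babu, New bounds on the Graham--Pollak theorem for hypergraphs, arXiv:2607.15658.
\bibitem{bbc} J. Balogh, N. Bushaw, M. Collares, H. Liu, R. Morris, and M. Sharifzadeh, The typical structure of graphs with no large cliques, {\it Combinatorica} {\bf 37} (2017), 617--632.
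\bibitem{bh} T. Bohman and J. Hofstad, A critical probability for biclique partition of $G_{n,p}$, arXiv:2206.13490.
\bibitem{cp} F. Chung and X. Peng, Decomposition of random graphs into complete bipartite graphs, {\it SIAM J. Discrete Math.} {\bf 30} (2016), 296--310.
\bibitem{efps} P. Erd\H{o}s, R. Faudree, J. Pach, and J. Spencer, How to make a graph bipartite, {\it J. Combin. Theory Ser. B} {\bf 45} (1988), 86--98.
\bibitem{es} P. Erd\H{o}s and M. Simonovits, Supersaturated graphs and hypergraphs, {\it Combinatorica} {\bf 3} (1983), 181--192.
\bibitem{gkpw} J. Gao, P. Kuang, O. Pikhurko, and Y. Wang, An improved bound on the minimum size of Tur\'an $(r+1,r)$-systems, arXiv:2608.23967.
\bibitem{gp} R. L. Graham and H. O. Pollak, On the addressing problem for loop switching, {\it Bell System Tech. J.} {\bf 50} (1971), 2495--2519.
\bibitem{harris} T. E. Harris, A lower bound for the critical probability in a certain percolation process, {\it Proc. Cambridge Philos. Soc.} {\bf 56} (1960), 13--20.
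\bibitem{janson} S. Janson, Large deviations for sums of partly dependent random variables, {\it Random Structures Algorithms} {\bf 24} (2004), 234--248.
\bibitem{kns} G. Katona, T. Nemetz, and M. Simonovits, On a problem of Tur\'an in the theory of graphs, {\it Mat. Lapok} {\bf 15} (1964), 228--238.
\bibitem{krw} T. Kratzke, B. Reznick, and D. West, Eigensharp graphs: decomposition into complete bipartite subgraphs, {\it Trans. Amer. Math. Soc.} {\bf 308} (1988), 637--653.
\bibitem{lmt} I. Leader, L. Mili\'cevi\'c, and T. S. Tan, Decomposing the complete $r$-graph, {\it J. Combin. Theory Ser. A} {\bf 154} (2018), 21--31.
\bibitem{odl} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, {\it J. Combin. Theory Ser. A} {\bf 47} (1988), 124--133.
\bibitem{peng} X. Peng, On the decomposition of random hypergraphs, arXiv:1510.04814.
\bibitem{pik} O. Pikhurko, Constructions of Tur\'an systems that are tight up to a multiplicative constant, arXiv:2406.07443.
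\end{thebibliography}

\end{document}
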